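\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\cok}{\mathrm{cok}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ha}{\mathrm{Haar}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dt}{\delta}
\newcommand{\negl}{O(e^{-cn})}

\begin{document}

\title[An entropy threshold for universality]{A sharp entropy threshold for the universality of all polynomial push-forwards of random integral matrices}
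\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the cokernels of all polynomials in several random $p$-adic matrices are jointly universal. Let $X_1,\dots,X_k$ be $n\times n$ matrices over $\bZ_p$ whose entries are independent copies of a random variable $\xi$ that is not constant modulo $p$. Theorems of Wood, Cheong--Yu and others treat finitely many fixed cokernels. Taken all together, the cokernels modulo $p^r$ determine the simultaneous similarity class of $(X_1,\dots,X_k)$ modulo $p^r$. We show that this class is asymptotically distributed, in total variation, as for Haar-random matrices if and only if the entropy of $\xi$ modulo $p^s$ exceeds $(1-1/k)\,s\log p$ for $1\le s\le r$. The same criterion, with conditional entropies, governs the lifts of a typical fixed residue. For example, almost every pair of large matrices over $\bF_3$ is simultaneously similar to a pair of $(0,1)$-matrices, while almost no pair over $\bF_5$ is. The proof is an induction on $n$ for the relative entropy. Its key step is an entropy inequality for random bases, which we deduce from the polynomial Freiman--Ruzsa theorem.
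\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, and let $X$ be a random $n\times n$ matrix over $\bZ_p$ with independent entries. For Haar-random entries, Friedman and Washington \cite{FW} proved that
\[
\lim_{n\to\infty}\Prob(\cok(X)\simeq G)=\frac1{|\Aut(G)|}\prod_{i=1}^\infty(1-p^{-i})
\]
for every finite abelian $p$-group $G$. Wood \cite{Wo} showed that this limit, the Cohen--Lenstra distribution, is \textbf{universal}. It persists whenever the entries are \textbf{$\epsilon$-balanced} for a fixed $\epsilon>0$, meaning that no entry lies in a single class modulo $p$ with probability more than $1-\epsilon$. Universality survives pushing $X$ forward by a polynomial \cite{CY}:

\begin{thm}[Cheong--Yu]\label{CY}
Let $P\in\bZ_p[t]$ be monic and non-constant, and let $G$ be a finite $\bZ_p[t]/(P)$-module. For independent $\epsilon$-balanced entries, $\Prob(\cok(P(X))\simeq G)$ converges to a limit that depends only on $P$ and $G$.
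\end{thm}

At the other extreme, the residue of $X$ is a fixed matrix $A$, and $X=A+pB$. Factor $P$ modulo $p$ as $\prod_j P_j^{m_j}$, with $P_j$ distinct irreducibles of degrees $d_j$. Let $u_j$ be the number of summands $\bF_p[t]/(P_j^{m_j})$ of $G/pG$. The following is \cite[Theorem 1.7]{CH}.

\begin{thm}[Cheong--Huang]\label{CH}
Suppose that the cokernel of $P(A)$ over $\bF_p$ is $G/pG$, and let $B$ be Haar-random. If $|\Hom(G,\bF_{p^{d_j}})|=|\Ext^1(G,\bF_{p^{d_j}})|$ over $\bZ_p[t]/(P)$ for all $j$, then
\[
\Prob(\cok(P(A+pB))\simeq G)=\frac{|\Aut_{\bZ_p[t]}(G/pG)|}{|\Aut_{\bZ_p[t]}(G)|}\prod_j\prod_{i=1}^{u_j}(1-p^{-id_j}).
\]
For all other $G$ the probability vanishes.
\end{thm}

For block triangular $A$, Cheong and Huang also obtain this formula when only a certain corner of $B$ is Haar-random \cite[Theorem 1.8]{CH}.

These results lead one to ask where universality ends. Each concerns one cokernel, chosen before $n$ grows. We consider all cokernels at once, for any number of matrices. Modulo $p^r$, this amounts to considering the simultaneous similarity class of a tuple $X=(X_1,\dots,X_k)$, as Corollary \ref{allcok} shows.

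For $k\ge2$, being balanced can no longer be enough. Over $\bF_p$ there are about $p^{(k-1)n^2}$ classes, while a tuple whose entries have Shannon entropy $H$ effectively takes only $e^{kHn^2}$ values. Our main theorem says that this count is the only obstruction.

\begin{notn}\label{setup}
Fix integers $k\ge1$ and $0\le a<r$. Fix a random variable $\xi\in\bZ_p$ that is not constant modulo $p$. Put
\[
R:=\bZ/p^r\bZ,\qquad \fa:=p^aR,\qquad \Gamma_n:=\{g\in\GL_n(R): g\equiv 1 \bmod \fa\}.
\]
Let $X\in\M_n(R)^k$ have $kn^2$ independent entries distributed as $\xi \bmod p^r$. Let $X^{\Ha}$ be obtained from $X$ by keeping the first $a$ digits of every entry and replacing the others by independent uniform digits. We write $[X]$ for the orbit of $X$ under simultaneous conjugation by $\Gamma_n$.
\end{notn}

If $a=0$, then $X^{\Ha}$ is uniform and $[X]$ is the simultaneous similarity class. If $a\ge1$, then $[X]$ consists of the residue of $X$ modulo $p^a$ together with its lift, taken up to changes of basis that are trivial modulo $p^a$. We write $H$ for Shannon entropy and $\KL$ for relative entropy.

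\begin{thm}\label{main}
The following are equivalent:
\begin{enumerate}
\item For every $s$ with $a<s\le r$, we have
\[
H(\xi \bmod p^s\mid \xi\bmod p^a)>\Bigl(1-\frac1k\Bigr)(s-a)\log p.
\]
\item The total variation distance between the laws of $[X]$ and $[X^{\Ha}]$ tends to $0$ as $n\to\infty$.
\item We have $\KL([X]\,\|\,[X^{\Ha}])=O(n^{-c})$ for some $c>0$.
\end{enumerate}
If the opposite strict inequality holds in (1) for some $s$, then the distance in (2) tends to $1$.
\end{thm}

Over $\bF_p$, we also find the size of the failure on the other side of the threshold.

\begin{thm}\label{main2}
If $a=0$ and $r=1$, then
\[
\lim_{n\to\infty}\frac{\KL([X]\,\|\,[X^{\Ha}])}{n^2}=\max\bigl\{0,\ (k-1)\log p-kH(\xi\bmod p)\bigr\}.
\]
\end{thm}

We give three consequences. A matrix $Q$ over the free algebra $\bZ_p\langle t_1,\dots,t_k\rangle$ can be evaluated at $X$ to give a block matrix $Q(X)$ over $R$.

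\begin{cor}\label{allcok}
Let $a=0$, and consider the family of the isomorphism classes of the groups $\cok(Q(X))$, where $Q$ ranges over all such matrices, of all sizes and degrees. The total variation distance between its law and the corresponding law for Haar-random matrices tends to $0$ if and only if condition (1) of Theorem \ref{main} holds.
\end{cor}

The next corollary removes the Haar hypothesis from Theorem \ref{CH} for almost all residues.

\begin{cor}\label{residue}
Let $r\ge2$. Let $B\in\M_n(\bZ_p)^k$ have independent entries distributed as $\zeta$, where $H(\zeta\bmod p^s)>(1-1/k)\,s\log p$ for $1\le s<r$. There is $c>0$ such that the following holds for all but a proportion $O(n^{-c})$ of the tuples $A$ with entries in $\{0,\dots,p-1\}$. The law of the similarity class of $A+pB$ modulo $p^r$ is within $O(n^{-c})$, in total variation, of its law for Haar-random $B$.

For $k=1$, the hypothesis only says that $\zeta$ is not constant modulo $p$. For such $A$, Theorem \ref{CH} then holds up to $O(n^{-c})$, uniformly in $P$ and in $G$ with $p^{r-1}G=0$.
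\end{cor}

The last corollary is about uniformly random matrices.

\begin{cor}\label{forms}
Let $k\ge2$, and choose a tuple uniformly from $\M_n(\bF_p)^k$.
\begin{enumerate}
\item For $\Sigma\subset\bF_p$, the probability that it is simultaneously similar to a tuple with all entries in $\Sigma$ tends to $1$ if $|\Sigma|^k>p^{k-1}$, and to $0$ otherwise.
\item The least proportion of nonzero entries among the tuples similar to it converges in probability to the number $\sigma\in(0,1-1/p)$ with
\[
\sigma\log(p-1)-\sigma\log\sigma-(1-\sigma)\log(1-\sigma)=(1-1/k)\log p.
\]
\end{enumerate}
\end{cor}

For instance, a typical pair of large matrices over $\bF_2$ has a basis in which about $11\%$ of the entries are nonzero, and it has no substantially sparser one.

\begin{rmk}
Theorem \ref{main} has three limitations. Unlike Theorem \ref{CY}, it assumes identically distributed entries. For $a\ge1$ it concerns typical residues, and some restriction is needed: if $r=2$, $a=1$ and the residue is $0$, then $\Gamma_n$ acts trivially on the lifts. Finally, we do not expect the rate in (3) to be optimal.
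\end{rmk}

\subsection{Relation to earlier and future work}
The closest results are Theorems \ref{CY} and \ref{CH}. Lee \cite{Lee} found joint laws of several cokernels $\cok(P_j(X))$ for Haar-random $X$. Nguyen and Van Peski \cite{NV} proved joint universality for the cokernels of the partial products of $X_1\cdots X_k$, and Lvov \cite{Lv} proved universality results over finite local rings. For one matrix over a finite field, Luh--Meehan--Nguyen \cite{LMN} and Eberhard \cite{Eb} studied the factors of small degree of the characteristic polynomial. Shen \cite{Sh} found the sharp sparsity threshold for the universality of a fixed collection of primary parts of the rational canonical form.

The moment method \cite{Wo,SW}, which underlies most of the work on cokernels, is designed for random modules that converge in distribution. Here the module $R^n$ over the free algebra grows with $n$, and for $k\ge2$ its isomorphism class has entropy of order $n^2$. We know of no earlier universality theorem for this class. The threshold is specific to $k\ge2$, since the right-hand side of (1) is $0$ for $k=1$.

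It is natural to ask whether counting also gives the threshold for symmetric matrices under the orthogonal group, and for tuples under the two-sided action of $\GL_n\times\GL_n$. We do not settle these questions.

\subsection{Method and outline of the paper}
We conjugate $X$ by a uniformly random $g\in\Gamma_n$ and follow the entropy deficit $D_n$ of the result as $n$ increases by one. This is a cavity argument in the manner of Aizenman, Sims and Starr \cite{ASS}. The new index brings $2k$ non-uniform rows and columns, which raise the deficit. It also brings a basis vector and a dual basis vector, and forgetting them lowers the deficit by some amount $G_n$.

Let $h$ be the normalized entropy of an entry. We show that the increase is at most about $k(1-h)G_{n-1}$. So the deficit is driven down when $k(1-h)<1$, which is exactly condition (1).

Two tools are borrowed for this inequality. Revealing a random number of additional observations makes further observations nearly independent; this is the pinning method \cite{Mo,CKPZ}. The theorem of Gowers, Green, Manners and Tao \cite{GGMT1,GGMT2} then replaces a sum whose entropy has stopped growing by a subgroup. Abbe, Sandon, Shashkov and Viazovska \cite{ASSV} used that theorem in a similar way for Reed--Muller codes.

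In \S\ref{red} we reduce the main theorems to four propositions, which are proved in \S\S\ref{cav}--\ref{mix}. The corollaries are deduced in \S\ref{cors}.

\section{Proofs of Theorems \ref{main} and \ref{main2} from four entropy inequalities}\label{red}

From now on we regard $\xi$ as $R$-valued, and a bar denotes reduction modulo $\fa$. Put
\[
\ell:=\log|\fa|,\qquad \alpha:=\max_t\Prob(\xi\equiv t\bmod p)<1,\qquad h:=\min_{a<s\le r}\frac{H(\xi\bmod p^s\mid\bar\xi)}{(s-a)\log p}.
\]
Condition (1) of Theorem \ref{main} reads $k(1-h)<1$. Pinsker's inequality shows that (3) implies (2).

\subsection{The counting obstruction}

\begin{proof}[Proof that (2) implies (1), and of the last assertion of Theorem \ref{main}]
Suppose that (1) fails at $s$. After reducing modulo $p^s$, we may assume that $s=r$, so that $kH(\xi\mid\bar\xi)\le(k-1)\ell$. For $t\ge0$, let $E_t$ be the set of tuples $x$ with
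\[
\Prob(X=x\mid\bar X=\bar x)\ge\exp\bigl(t-(k-1)\ell n^2\bigr).
\]
Each residue has at most $e^{-t}|\fa|^{(k-1)n^2}$ lifts in $E_t$. Since scalars act trivially, each orbit has at most $|\fa|^{n^2-1}$ elements. Hence $[X^{\Ha}]$ meets $E_t$ with probability at most $e^{-t}/|\fa|$.

Evaluated at $x=X$, the quantity $-\log\Prob(X=x\mid\bar X=\bar x)$ is a sum of $kn^2$ independent, identically distributed, bounded terms with mean $H(\xi\mid\bar\xi)$. There are three cases.
\begin{itemize}
\item If $kH(\xi\mid\bar\xi)<(k-1)\ell$, then $\Prob(X\in E_n)\to1$, so the distance tends to $1$.
\item If equality holds and the terms are not constant, then $\Prob(X\in E_{\sqrt n})\to1/2$ by the central limit theorem.
\item If equality holds and the terms are constant, then $X\in E_0$ almost surely.
\end{itemize}
In the last two cases the distance is at least $1/2-o(1)$.
\end{proof}

It remains to prove that (1) implies (3), and to prove Theorem \ref{main2}. In both situations $h>0$, which we assume until the end of \S\ref{mix}.

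\subsection{Probes and deficits}
Let $g$ be uniform in $\Gamma_n$ and independent of $X$, and put $Y:=gXg^{-1}$. We shall measure how much $Y$ reveals about the basis $g$.

Fix an integer $T\ge1$ and a number $0<\theta\le1/2$, and put $M:=2^T$. Give every index $j$ a \textbf{column color} and a \textbf{row color}, all independent and uniform in $\{1,\dots,M\}$. Let $K$ and $L$ be independent, each equal to $i\ge0$ with probability $\theta(1-\theta)^i$. For any function $f\ge0$, we then have
\begin{equation}\label{shift}
\bE f(K+i,L+j)\le(1-\theta)^{-i-j}\,\bE f(K,L).
\end{equation}

\begin{defn}
Let $J$ be a nonempty set of colors, and let $x$ be a column of $n$ independent copies of $\xi$. Obtain $x_J$ from $x$ by setting to $0$ the coordinates whose column color is not in $J$. We call $gx_J$ a \textbf{column probe}, with color set $J$ and \textbf{coefficient vector} $x_J$. A \textbf{row probe} $y_Jg^{-1}$ is defined in the same way using row colors.

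A probe is \textbf{thin} if $|J|=1$ and \textbf{full} if $|J|=M$. A \textbf{column pin} is a list of $M$ thin column probes, one of each color, and likewise for a \textbf{row pin}. The \textbf{state} $S_n$ is the list consisting of $Y$, of $K$ column pins, and of $L$ row pins.
\end{defn}

All probes use the same $g$. Unless a relation between them is stated, they use disjoint sets of copies of $\xi$, independent of everything else. Note that the sum of two column probes with disjoint color sets is a column probe.

\begin{notn}\label{back}
The \textbf{background} consists of $K$, $L$, the colors, and the residues modulo $\fa$ of all copies of $\xi$, including the entries of $X$. From here on, \emph{all entropies and mutual informations are conditional on the background}. In particular, they are averages over it. The background determines the residues of $Y$ and of all probes. For a list $Z$ of $m$ elements of $R$ with this property, its \textbf{deficit} given $W$ is
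\[
\dt(Z\mid W):=\ell\,\bE m-H(Z\mid W)\ge0.
\]
Deficits satisfy the chain rule, and $\dt(Z\mid W,W')=\dt(Z\mid W)+I(Z;W'\mid W)$.

The letter $C$ denotes constants depending only on $p,r,k,\alpha$. The positive constants $C'$ and $c$, and those implied by $\negl$, may depend on everything except $n$.
\end{notn}

Given $\bar X$, the laws of $Y$ and $X^{\Ha}$ are both $\Gamma_n$-invariant, so their ratio is constant on orbits. Therefore
\begin{equation}\label{KLY}
\KL([X]\,\|\,[X^{\Ha}])=\dt(Y)\le \dt(S_n).
\end{equation}
Let $z$ be a thin probe, let $u_1,\dots,u_k$ be full column probes, and let $u_1',\dots,u_k'$ be full row probes. Define
\[
D_n:=\dt(S_n),\qquad \beta_n:=\dt(z\mid S_n),\qquad B_n:=\dt(u_1,\dots,u_k,u'_1,\dots,u'_k\mid S_n).
\]
We may permute the colors, and we may transpose everything. So the deficit of a probe given $S_n$ depends only on the size of its color set, and it is the same for rows and for columns.

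Next we single out the last index. Let $v:=ge_n$ and $w:=e_n^{\mathsf T}g^{-1}$. Let $\omega$ be the list of the $(n,n)$-entries of $X_1,\dots,X_k$ and of the last coordinates of the coefficient vectors of the probes in $S_n$. Consider the following two matrices:
\begin{itemize}
\item $\Lambda$, whose rows are the $ML$ row probes in $S_n$;
\item $\Lambda'$, whose columns are $v,Y_1v,\dots,Y_kv$ and the $MK$ column probes in $S_n$.
\end{itemize}
The entries of $\Lambda v$ and $w\Lambda'$ are precisely $wv=1$ and the entries of $\omega$. Thus $(S_n,\omega)$ confines $v$ to a coset of $\mathcal V:=\{z\in\fa^n:\Lambda z=0\}$. Likewise, $(S_n,\omega,v)$ confines $w$ to a coset of the group of rows $\mathcal W:=\{z\in\fa^n:z\Lambda'=0\}$. Define
\[
\gamma_n:=\bE\log|\mathcal V|-H(v\mid S_n,\omega),\qquad \gamma'_n:=\bE\log|\mathcal W|-H(w\mid S_n,\omega,v),\qquad G_n:=\gamma_n+\gamma_n'.
\]
Both $\gamma_n$ and $\gamma_n'$ are averages of relative entropies with respect to the uniform measures on these cosets. They are therefore nonnegative, even for fixed $K$ and $L$, and $G_n\le2n\ell$.

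\subsection{The four inequalities}

\begin{prop}\label{A}
We have $D_n+G_n\le D_{n-1}+B_{n-1}+\negl$.
\end{prop}

\begin{prop}\label{B}
We have $2\beta_n\le(1+C\theta)G_n+\negl$.
\end{prop}

\begin{prop}\label{Cp}
We have $B_n\le2k\,(1-h+C/T+C\theta)\,\beta_n$.
\end{prop}

\begin{prop}\label{D}
We have $D_n\le C'n\,(G_n+G_{n+1})+\negl$.
\end{prop}

\begin{proof}[Propositions \ref{A}--\ref{D} imply Theorems \ref{main} and \ref{main2}]
Let $\kappa>k(1-h)$. For $T$ large and $\theta$ small, Propositions \ref{A}--\ref{Cp} give
\begin{equation}\label{rec}
D_n+G_n\le D_{n-1}+\kappa G_{n-1}+\negl.
\end{equation}
Under condition (1) we can take $\kappa<1$. Put $\Psi_n:=D_n+\frac{1+\kappa}2G_n$. Then \eqref{rec} becomes
\[
\Psi_n\le\Psi_{n-1}-\frac{1-\kappa}2(G_{n-1}+G_n)+\negl.
\]
By Proposition \ref{D}, we have $\Psi_{n-1}\le C'n(G_{n-1}+G_n)+\negl$. Hence
\[
\Psi_n\le(1-c/n)\Psi_{n-1}+\negl,
\]
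which gives $\Psi_n=O(n^{-c})$. Together with \eqref{KLY}, this proves (3) and completes the proof of Theorem \ref{main}.

For Theorem \ref{main2}, the claimed limit is $\max\{0,k(1-h)-1\}\,\ell$. Take any $\kappa>\max\{1,k(1-h)\}$. By \eqref{rec}, the quantity $D_n+\kappa G_n$ grows by at most $2(\kappa-1)n\ell+\negl$ at the $n$-th step. So $\dt(Y)\le(\kappa-1)\ell n^2+O(n)$, which gives the upper bound. The lower bound follows from $\dt(Y)\ge0$ and
\[
H(Y)\le H(X)+\log|\Gamma_n|\le(kh+1)\ell n^2.\qedhere
\]
\end{proof}

\section{Proofs of Propositions \ref{A} and \ref{B}}\label{cav}

We write $S:=S_n$ in this section and the next.

\subsection{Pairings of coefficient vectors}
Let $\chi$ be a character of $R$ that is nontrivial on $\fa$. Then $\chi(\xi)$ determines $\xi\bmod p^{a+1}$, which is not a function of $\bar\xi$ because $h>0$. Hence
\begin{equation}\label{char}
\bE\,\bigl|\bE[\chi(\xi)\mid\bar\xi]\bigr|^2<1.
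\end{equation}
We also recall that the relative entropy of a distribution on a finite abelian group, with respect to the uniform one, is at most the $\chi^2$-divergence. The latter is the sum of the squared moduli of the nontrivial Fourier coefficients.

\begin{lem}\label{pair}
In dimension $n-1$, let $f_1,\dots,f_m$ be the coefficient vectors of $m$ column probes, and let $y$ be that of a thin row probe. There is $c>0$, independent of $m$ and $n$, such that:
\begin{enumerate}
\item the $f_i$ are linearly dependent modulo $p$ with probability at most $p^me^{-c(n-1)}$;
\item $\dt(yf_1,\dots,yf_m\mid f_1,\dots,f_m)\le|\fa|^me^{-c(n-1)}$.
\end{enumerate}
The same holds with rows and columns exchanged.
\end{lem}

\begin{proof}
Fix a nontrivial $\bF_p$-linear combination of the $f_i$. Taking the randomness of the colors into account, its coordinates are independent, and each is nonzero with probability at least $(1-\alpha)/M$. A union bound gives (1).

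A nontrivial character of $\fa^m$ is the restriction of $(t_i)\mapsto\exp(2\pi\sqrt{-1}\sum_i\lambda_it_i/p^r)$, where some $\lambda_i\not\equiv0\bmod p^{r-a}$. Given the $f_i$ and the background, its mean at $(yf_i)_i$ is a product over the coordinates $j$. The factors are independent and have modulus at most $1$. With probability at least $(1-\alpha)/M^2$, the index $j$ has the row color of $y$ and $\sum_i\lambda_if_{ij}\not\equiv0\bmod p^{r-a}$. In that event \eqref{char} applies to the $j$-th factor. So the product has mean square at most $e^{-c(n-1)}$, and summing over the characters gives (2).
\end{proof}

We apply the lemma with $m=ML$ or $m=k+MK$. These have geometric tails, and the deficit in (2) is at most $m\ell$. After averaging over $K$ and $L$, both quantities in the lemma are therefore $\negl$, even if weighted by $m$.

The rows of $\Lambda g$ are coefficient vectors. The columns of $g^{-1}\Lambda'$ are $e_n$, the last columns of the $X_i$, and coefficient vectors. Applying (1) to their first $n-1$ coordinates, we obtain
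\begin{align}
H(v\mid S,\omega)&=(n-M\bE L)\ell-\gamma_n+\negl,\label{Hv}\\
H(w\mid S,\omega,v)&=(n-1-k-M\bE K)\ell-\gamma_n'+\negl.\label{Hw}
\end{align}

\subsection{Removing the last index}

\begin{proof}[Proof of Proposition \ref{A}]
Let $S^0$ be the state with $g$ replaced by $1$, so that $S=g\cdot S^0$ for the natural action. Then $H(S)=H(S^0)+I(g;S)$.

The list $S^0$ consists of $\omega$ and a remaining list $S^1$, and these are independent given the background. Here $S^1$ consists of the upper left blocks of the $X_i$, together with the first $n-1$ coordinates of the coefficient vectors and of the last columns and rows of the $X_i$.

The stabilizer of $(e_n,e_n^{\mathsf T})$ in $\Gamma_n$ is $\Gamma_{n-1}$. So we can write $g=g_0g'$, where $g_0$ is a function of $(v,w)$, and $g'$ is uniform in $\Gamma_{n-1}$ and independent of $(v,w)$. The list $S^+:=g'\cdot S^1$ is a copy of $S_{n-1}$ together with $k$ full column probes and $k$ full row probes. Thus $\dt(S^+)=D_{n-1}+B_{n-1}$.

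Given $(v,w)$, knowing $S$ is the same as knowing $(S^+,\omega)$. Hence
\[
I(g;S\mid v,w)=I(g';S^+)=H(S^+)-H(S^1),
\]
and so $H(S)=H(S^+)+H(\omega)+I(v,w;S)$. Since $\omega$ is a function of $(S,v,w)$, we have
\[
I(v,w;S)=H(v,w)-H(\omega\mid S)-H(v\mid S,\omega)-H(w\mid S,\omega,v).
\]
Moreover, $H(\omega\mid S)\le H(\omega)$ and $H(v,w)=\log[\Gamma_n:\Gamma_{n-1}]=(2n-1)\ell+\negl$. With \eqref{Hv} and \eqref{Hw}, this gives
\[
H(S)\ge H(S^+)+(k+M\bE K+M\bE L)\ell+G_n-\negl.
\]
The list $S$ has $k+MK+ML$ more entries than $S^+$, so the proposition follows.
\end{proof}

\subsection{A probe is no more predictable than a basis vector}

\begin{proof}[Proof of Proposition \ref{B}]
\emph{Step 1: columns.} Let $z=gx_J$ be a thin column probe whose color is the column color of the index $n$. We claim that
\begin{equation}\label{colz}
\dt(z\mid S)\le(1+C\theta)\gamma_n+\negl.
\end{equation}
For $t\in R$, let $z^t$ be obtained from $z$ by replacing $x_n$ with $t$, and put $\iota_t:=I(v;z^t\mid S,\omega)$.

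Adding a column pin to the state does not change $\mathcal V$. So it increases $\gamma_n$ by the information that the new pin and its last coefficients give about $v$. We may regard $(z,x_n)$ as part of these new data. By \eqref{shift}, the increase is at most $\frac\theta{1-\theta}\gamma_n$. Therefore
\[
\sum_t\Prob(\xi=t)\,\iota_t=I(v;z\mid S,\omega,x_n)\le2\theta\gamma_n.
\]
For each $t$, the values $t'$ for which $t-t'$ is a unit have total probability at least $1-\alpha$. One of them thus satisfies $\iota_{t'}\le C\theta\gamma_n$. Now $z^t=z^{t'}+(t-t')v$, and $\Lambda v$ is part of $\omega$. So $\Lambda z^t$ is a function of $(S,\omega,z^{t'})$, and
\[
H(z^t\mid S,\omega,\Lambda z^t)\ge H(z^t\mid S,\omega,z^{t'})=H(v\mid S,\omega)-\iota_{t'}.
\]
Averaging over $t$ and using \eqref{Hv}, we get
\[
H(z\mid S,\omega,x_n,\Lambda z)\ge(n-M\bE L)\ell-(1+C\theta)\gamma_n-\negl.
\]
The entries of $\Lambda z$ are pairings of coefficient vectors. So Lemma \ref{pair}(2) gives
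\[
H(\Lambda z\mid S,\omega,x_n)\ge H(\Lambda z\mid S,g,x_n)\ge M\ell\,\bE L-\negl.
\]
Adding the last two inequalities proves \eqref{colz}.

\smallskip
\emph{Step 2: rows.} Now let $z=y_Jg^{-1}$ be a thin row probe whose color is the row color of $n$. Repeat Step 1 with an additional row pin, replacing $v$, $(S,\omega)$, $\Lambda$ and \eqref{Hv} by $w$, $(S,\omega,v)$, $\Lambda'$ and \eqref{Hw}. There is one difference: the first entry of $z\Lambda'$ is $zv=y_n$, so Lemma \ref{pair}(2) applies only to the other $k+MK$ entries. We obtain
\begin{equation}\label{rowz}
H(z\mid S,v,y_n)\ge H(z\mid S,\omega,v,y_n)\ge(n-1)\ell-(1+C\theta)\gamma'_n-\negl.
\end{equation}

\smallskip
\emph{Step 3: the missing $\ell$.} We claim that
\begin{equation}\label{missing}
I(z;v,y_n\mid S)\ge\ell-C'\gamma_n/n-\negl.
\end{equation}
Let $(\tilde g,\tilde y)$ be a copy of $(g,y)$ that is conditionally independent of all other variables, given $S$ and the background. Put $\tilde z:=\tilde y_J\tilde g^{-1}$. The equation $zv=y_n$ holds surely. So the data processing inequality and Jensen's inequality give
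\[
I(z;v,y_n\mid S)\ge-\log\Prob(\tilde zv=y_n).
\]
Write $\tilde g^{-1}v=e_n+p^a\zeta$ with $\zeta\in(\bZ/p^{r-a}\bZ)^n$. Then
\[
\tilde zv-y_n=(\tilde y_n-y_n)+p^a\,\tilde y_J\zeta,\qquad \tilde y_n-y_n\in\fa.
\]
The coordinates $\tilde y_1,\dots,\tilde y_{n-1}$ are independent copies of $\xi$. They are independent of the colors and of $(\zeta,y_n,\tilde y_n)$.

Call $\zeta$ \emph{sparse} if $\zeta_j$ is a unit for fewer than $n/(8M)$ of the indices $j<n$ with row color in $J$. If $\zeta$ is not sparse, each nontrivial Fourier coefficient of $\tilde y_J\zeta$ has at least $n/(8M)$ factors whose moduli are bounded away from $1$, because $\xi$ is not constant modulo $p$. Hence
\[
\Prob(\tilde zv=y_n)\le|\fa|^{-1}+\Prob(\zeta\text{ is sparse})+\negl.
\]
It suffices to show that $\Prob(\zeta\text{ is sparse})\le C'\gamma_n/n+\negl$.

With probability $1-\negl$, the background satisfies $|\fa|^{ML}\le e^{n/(32M)}$, and at least $n/(2M)$ indices $j<n$ have row color in $J$. Condition on such a background and on $(S,\omega,\tilde g)$. The conditional law $\mu$ of $v$ does not depend on $\tilde g$. Let $\mu_0$ be the uniform measure on the coset of $\mathcal V$ that carries $\mu$, and let $E$ be the set of $v$ for which $\zeta$ is sparse.

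By Hoeffding's inequality, $E$ has density at most $e^{-n/(16M)}$ in $e_n+\fa^n$. Since $[\fa^n:\mathcal V]\le|\fa|^{ML}$, we get $\mu_0(E)\le e^{-n/(32M)}$. The variational formula for relative entropy gives
\[
\lambda\,\mu(E)\le\KL(\mu\,\|\,\mu_0)+\log\bigl(1+e^\lambda\mu_0(E)\bigr).
\]
Take $\lambda=n/(64M)$ and average. As $\bE\,\KL(\mu\,\|\,\mu_0)=\gamma_n$, this proves \eqref{missing}. Adding \eqref{rowz} and \eqref{missing}, we find
\begin{equation}\label{rowz2}
\dt(z\mid S)\le(1+C\theta)\gamma'_n+C'\gamma_n/n+\negl.
\end{equation}

\smallskip
\emph{Step 4: the color of the last index.} For given colorings, let $\beta^{(b)}\in[0,n\ell]$ be the deficit given $S$ of a thin column probe of color $b$. Let $n_b$ be the number of indices with that column color. Permutation matrices normalize $\Gamma_n$, so $\beta^{(b)}$ is unchanged when the indices are permuted. The left-hand side of \eqref{colz} therefore equals $\bE\sum_b(n_b/n)\beta^{(b)}$.

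With probability $1-\negl$, all $n_b$ are at least $(1-\theta)n/M$. So the left-hand side of \eqref{colz} is at least $(1-\theta)\beta_n-\negl$, and the same holds for \eqref{rowz2}. Add the two inequalities, and note that $C'/n\le\theta$ for large $n$.
\end{proof}

\section{An entropy inequality for random bases and proof of Proposition \ref{Cp}}\label{pfr}

The factor $1-h$ has a simple explanation. Suppose that part of a full probe were uniform on a coset of a subgroup $F$ and independent of the other part. The full probe would then have a deficit only modulo $F$. There, its coefficients alone supply a fraction $h$ of the possible entropy, whatever the basis $g$ is. We shall show that the general case is close to this one.

\subsection{Three lemmas}

\begin{lem}\label{pin}
If $z$ is a probe and $W$ is a list of $j$ further probes, then
\[
\dt(z\mid S,W)\le(1-\theta)^{-j}\,\dt(z\mid S).
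\]
\end{lem}

\begin{proof}
Each member of $W$ can be realized as a sum of members of one additional pin. Condition on these pins, and apply \eqref{shift} to $\dt(z\mid S)$ as a function of $K$ and $L$.
\end{proof}

\begin{lem}\label{quot}
Let $x$ consist of $n$ independent copies of $\xi$, and let $F$ be a subgroup of $\fa^n$. Then $H(x\bmod F)\ge h\log[\fa^n:F]$.
\end{lem}

\begin{proof}
Let $F_j\subset\fa$ be the group of $j$-th coordinates of those elements of $F$ whose later coordinates vanish. Then $\prod_j[\fa:F_j]=[\fa^n:F]$. The data $x\bmod F$ and $x_{j+1},\dots,x_n$ determine $x_j\bmod F_j$. Recalling that entropies are conditional on $\bar x$, we get
\[
H(x\bmod F)=\sum_jI(x_j;x\bmod F\mid x_{j+1},\dots,x_n)\ge\sum_jH(x_j\bmod F_j)\ge h\sum_j\log[\fa:F_j].\qedhere
\]
\end{proof}

The next two statements concern arbitrary random variables, with no background. The \textbf{Ruzsa distance} of $Z$ and $Z'$ is
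\[
d[Z;Z']:=H(\hat Z-\hat Z')-\tfrac12H(Z)-\tfrac12H(Z'),
\]
where $\hat Z$ and $\hat Z'$ are independent copies of $Z$ and $Z'$. We write $U_F$ for a uniform element of $F$, and also for its law. The following is \cite[Theorem 1.3]{GGMT2}.

\begin{thm}[Gowers--Green--Manners--Tao]\label{PFR}
Let $Z$ and $Z'$ be random variables in a finite abelian group killed by $m\ge2$. There is a subgroup $F$ with $d[Z;U_F]\le C_0m^3\,d[Z;Z']$, where $C_0$ is an absolute constant.
\end{thm}

\begin{lem}\label{sub}
Let $Z$ and $Z'$ be possibly dependent random variables, each supported on a coset of $\fa^n$ in $R^n$. Put $W:=Z+Z'$ and
\[
\Delta:=3I(Z;Z')+2H(W)-H(Z)-H(Z').
\]
There is a subgroup $F\subset\fa^n$, depending on the value of $W$, such that
\[
H(Z\bmod F\mid W)\le C\Delta\qquad\text{and}\qquad\bE\log|F|\le H(Z)+C\Delta.
\]
\end{lem}

\begin{proof}
We first recall the entropic Balog--Szemer\'edi--Gowers argument \cite{Tao,GGMT1}. Let $(Z_1,Z_1')$ and $(Z_2,Z_2')$ be copies of $(Z,Z')$ that are conditionally independent given $W$. Put $V:=Z_1-Z_2'=Z_2-Z_1'$. By submodularity,
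\[
H(V)+H(V,Z_1,Z_1')\le H(V,Z_1)+H(V,Z_1')\le2H(Z)+2H(Z').
\]
Since $H(V,Z_1,Z_1')=2H(Z,Z')-H(W)$, we get $H(V)\le H(W)+2I(Z;Z')$. We also have $H(Z\mid W)=H(Z'\mid W)=H(Z,Z')-H(W)$. So the average Ruzsa distance between the laws of $Z$ and $Z'$ given $W$ is
\[
H(V\mid W)-H(Z\mid W)\le\Delta.
\]
For each value of $W$, translate these two laws into $\fa^n$ and apply Theorem \ref{PFR}. Any random variable $Z_0$ satisfies
\[
d[Z_0;U_F]=H(Z_0\bmod F)+\tfrac12\bigl(\log|F|-H(Z_0)\bigr)\quad\text{and}\quad H(Z_0)\le H(Z_0\bmod F)+\log|F|.
\]
Hence both $H(Z_0\bmod F)$ and $\log|F|-H(Z_0)$ are at most $2d[Z_0;U_F]$. Averaging over $W$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{Cp}}

\begin{proof}
In this proof all entropies are also conditional on $S$. Put $\eta:=(1/T+\theta)\beta_n$. The constants in $O(\eta)$ depend only on $p$ and $r$.

\smallskip
\emph{Step 1: a scale at which the entropy stops growing.} For $0\le t\le T$, let $\dt_t$ be the deficit of a probe with $2^t$ colors. Thus $\dt_0=\beta_n$, and $\dt_T$ is the deficit of a full probe. For $t\ge1$, such a probe is the sum of a thin probe and another probe. Conditioning on the latter and using Lemma \ref{pin}, we get $\dt_t\le\beta_n/(1-\theta)$ for all $t$.

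Since $\dt_T\ge0$, there is $t<T$ with $\dt_t-\dt_{t+1}\le\beta_n/T$. Fix this $t$ and two disjoint sets $J,J'$ of $2^t$ colors, and put $H_0:=n\ell-\dt_t$. We record two facts, the second of which follows from Lemma \ref{pin}:
\begin{itemize}
\item[(a)] A column probe with color set $J\cup J'$ has entropy at most $H_0+\eta$.
\item[(b)] A column probe with color set $J$ or $J'$ has entropy $H_0$. Given one or two further probes, it still has entropy at least $H_0-O(\eta)$.
\end{itemize}

\smallskip
\emph{Step 2: a subgroup.} Let $Z$ and $Z'$ be column probes with color sets $J$ and $J'$, and let $W:=Z+Z'$. Apply Lemma \ref{sub} for each value of $S$ and of the background. By (a) and (b), the average of $\Delta$ is $O(\eta)$. We obtain a random subgroup $F\subset\fa^n$, with quotient map $\pi:R^n\to R^n/F$, such that
\begin{equation}\label{F}
H(\pi Z\mid W)=O(\eta),\qquad \bE\log[\fa^n:F]\ge\dt_t-O(\eta).
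\end{equation}
We choose $F$ as a function of $W$ and of the conditional law of $(Z,Z')$. It then does not depend on the residues of any copies of $\xi$ other than those used in $S$, $Z$ and $Z'$.

\smallskip
\emph{Step 3: the subgroup also serves a new probe.} Let $u=gx$ be a new full probe. Write $u=Z''+Z'''$, where $Z'':=gx_{J'}$. Then $Z+Z''$ is a probe with color set $J\cup J'$, so (a) gives
\begin{align*}
H_0+\eta&\ge H(Z+Z''\mid W)\\
&\ge H(\pi(Z+Z'')\mid W)+H(Z\mid \pi Z,Z'',W)\\
&\ge H(\pi Z''\mid W)+H(Z\mid Z'',W)-2H(\pi Z\mid W).
\end{align*}
By (a) and (b), we also have
\[
H(Z\mid Z'',W)=H(Z,Z'\mid Z'')-H(W\mid Z'')\ge H_0-O(\eta).
\]
Together with \eqref{F}, these inequalities show that $H(\pi Z''\mid W)=O(\eta)$.

\smallskip
\emph{Step 4: the full probe.} The probes $Z''$, $Z'''$ and $W$ use disjoint sets of copies of $\xi$. So (b) and Step 3 give
\[
H(u\mid\pi u,W)\ge H(Z''\mid\pi Z'',Z''',W)\ge H(Z''\mid Z''',W)-H(\pi Z''\mid W)\ge H_0-O(\eta).
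\]
The vector $x$ is independent of $(S,W,g,F)$. So Lemma \ref{quot}, applied to $g^{-1}F$, and \eqref{F} give
\[
H(\pi u\mid W)\ge H(\pi u\mid W,g)\ge h\,\bE\log[\fa^n:F]\ge h\dt_t-O(\eta).
\]
Adding these, we get $H(u)\ge H(u\mid W)\ge n\ell-(1-h)\dt_t-O(\eta)$. That is,
\[
\dt_T\le(1-h)\beta_n+O(\eta).
\]
Finally, the chain rule and Lemma \ref{pin} give $B_n\le2k(1-\theta)^{-2k}\dt_T$.
\end{proof}

\section{Proof of Proposition \ref{D}}\label{mix}

Let $u=(u_1,\dots,u_k)$ be a tuple of full column probes. For a row $N\in\fa^n$, write $uN:=(u_iN)_i\in\M_n(\fa)^k$ and $Nu:=(Nu_i)_i\in\fa^k$. Consider the subgroup
\[
V_u:=\{uN: N\in\fa^n,\ Nu=0\},
\]
and define
\[
E_n:=\bE\log|V_u|-H(Y\mid u,\,Y\bmod V_u).
\]
This measures how far the law of $Y$ is from being invariant under $V_u$. Proposition \ref{D} follows from the next three lemmas, because $B_n$ and $\beta_n$ are at most $C'G_n+\negl$ by Propositions \ref{B} and \ref{Cp}.

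\begin{lem}
We have $D_n\le\dt(Y)+2M\beta_n/\theta$.
\end{lem}

\begin{proof}
Let $\beta(i,j)$ be the value of $\beta_n$ when $K=i$ and $L=j$. Each probe in the $i$-th column pin has deficit at most $\beta(i,L)$, given $Y$, the row pins and the column probes before it. Since $\Prob(K\ge i)=\Prob(K=i)/\theta$, the deficit of all the column pins, given $Y$ and the row pins, is at most
\[
M\,\bE\sum_{i=1}^K\beta(i,L)\le M\beta_n/\theta.
\]
By symmetry, the same bound holds for the row pins given $Y$ and the column pins, and hence given $Y$ alone. Now use the chain rule.
\end{proof}

\begin{lem}
We have $E_n\le\theta^{-2}\gamma'_{n+1}$.
\end{lem}

\begin{proof}
Work in dimension $n+1$, on the event $K=L=0$, which has probability $\theta^2$. Then $\omega=(\omega_1,\dots,\omega_k)$ consists of the corner entries. A uniform element of $\Gamma_{n+1}$ can be written as $g_0g_Ng'$, where $g_0$ is a function of $v$, where $g'\in\Gamma_n$, and where
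\[
g_N=\begin{bmatrix}1&0\\N&1\end{bmatrix},\qquad N\in\fa^n.
\]
Here $v,N,g'$ are independent, $N$ and $g'$ are uniform, and $w=(-N,1)g_0^{-1}$.

Conjugating the $i$-th matrix by $g'$, and then by $g_N$, gives successively
\[
\begin{bmatrix}Y_i&u_i\\ *&\omega_i\end{bmatrix}\qquad\text{and}\qquad\begin{bmatrix}Y_i-u_iN&u_i\\ *&\omega_i+Nu_i\end{bmatrix},
\]
where $(Y,u)$ is distributed as above in dimension $n$. Hence
\[
H(w\mid S_{n+1},\omega,v)\le H(N\mid Y-uN,\,u,\,Nu).
\]
Also $\mathcal W$ is isomorphic to $\{N\in\fa^n:Nu=0\}$, so $\bE\log|\mathcal W|=H(N\mid u,Nu)$. Therefore
\[
\theta^{-2}\gamma'_{n+1}\ge I(N;Y-uN\mid u,Nu)=H(Y-uN\mid u,Nu)-H(Y\mid u).
\]
Given $(u,Nu)$, the tuple $uN$ is uniform on a coset of $V_u$ and independent of $Y$. So the right-hand side equals $E_n$.
\end{proof}

\begin{lem}
We have $\dt(Y)\le C'n(B_n+E_n)+\negl$.
\end{lem}

\begin{proof}
Let $V_0\subset\M_n(\fa)^k$ be the group of tuples of traceless matrices. It contains every $V_u$. Let $V$ be the sum of $m$ independent copies of $V_u$.

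\smallskip
\emph{Step 1: $V$ is almost all of $V_0$.} We show that $\bE[V_0:V]=1+\negl$ for $m=\lceil C'n\rceil$ with $C'$ large. Put $R':=\bZ/p^{r-a}\bZ$. The characters of $V_0$ are
\[
Z\mapsto\exp\Bigl(2\pi\sqrt{-1}\sum_i\tr(A_iZ_i)/p^r\Bigr),
\]
where $A\in\M_n(R')^k$ is taken modulo tuples of scalar matrices. The pairing between $\fa^n$ and $R'^n$ is perfect. So this character is trivial on $V_u$ if and only if $\sum_i(A_i-\lambda_i)u_i=0$ in $R'^n$ for some $\lambda\in R'^k$.

Let $\rho(A)$ be the least number of generators of the image of $(A_1,\dots,A_k):R'^{kn}\to R'^n$. This map factors through $R'^{\rho(A)}$, so at most $|R'|^{(k+1)n\rho}$ tuples have $\rho(A)=\rho$. We also have
\[
\Prob\Bigl(\sum_iA_iu_i=0\Bigr)\le\alpha^{\rho(A)},
\]
by the following version of a standard argument of Odlyzko. Given $g$, the event says that $kn$ independent copies of $\xi$ form an element of a subgroup $F\subset R'^{kn}$ whose quotient needs $\rho(A)$ generators. Define the groups $F_j$ as in the proof of Lemma \ref{quot}. The quotient has a filtration with cyclic pieces $R'/F_j$, so at least $\rho(A)$ of the $F_j$ are proper. For each such $j$, the later coordinates of an element of $F$ determine its $j$-th coordinate modulo $p$.

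Represent each nontrivial character by a tuple $A$ with $\rho:=\rho(A)\ge1$ as small as possible. For $\lambda\ne0$, the sum of the images of $A$ and $A-\lambda$ contains $p^{r-a-1}R'^n$, so $\rho+\rho(A-\lambda)\ge n$. It follows that $\rho(A-\lambda)\ge\max\{\rho,n/2\}$. For large $n$, the character is therefore trivial on $V_u$ with probability at most
\[
\alpha^\rho+|R'|^k\alpha^{\rho/2+n/4}\le\alpha^{\rho/2}.
\]
The index $[V_0:V]$ is the number of characters of $V_0$ that are trivial on $V$. Thus
\[
\bE[V_0:V]\le1+\sum_{\rho\ge1}\bigl(|R'|^{(k+1)n}\alpha^{m/2}\bigr)^\rho=1+\negl.
\]

\smallskip
\emph{Step 2: comparing two Markov chains.} In this step we condition only on $\bar X$. The residue $\bar u$ is a function of $u$ and is independent of $Y$. So this change of convention affects neither $E_n$ nor $I(u;Y)$, and we have $I(u;Y)\le\dt(u\mid Y)\le B_n$. Note also that the marginal law of $u$ does not depend on $\bar X$.

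Let $\nu$ be the law of $Y$ given $\bar X$. Start two chains from $\nu$, and run each for $m$ steps. From the current position $y$, they move as follows.
\begin{itemize}
\item The first chain draws $u$ from its conditional law given $Y=y$. It then draws the new position from the conditional law of $Y$ given $u$ and given $Y\equiv y\bmod V_u$.
\item The second chain draws $u$ from its marginal law. It then draws the new position uniformly from $y+V_u$.
\end{itemize}
The first chain is stationary. By the chain rule, the relative entropy of its whole trajectory with respect to that of the second is, on average over $\bar X$, exactly $m(I(u;Y)+E_n)$.

The first chain ends with law $\nu$. The second ends with the mixture $\nu'$ of the laws $\nu*U_V$. So $\bE\,\KL(\nu\,\|\,\nu')\le m(B_n+E_n)$. Since $U_V\le[V_0:V]\,U_{V_0}$ pointwise, we have $\nu'\le\bE[V_0:V]\cdot(\nu*U_{V_0})$. By Step 1,
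\[
\bE\,\KL(\nu\,\|\,\nu*U_{V_0})\le m(B_n+E_n)+\negl.
\]
By the chain rule, $\dt(Y)$ is the sum of the left-hand side and the deficit of $(\tr X_1,\dots,\tr X_k)$. These traces are independent sums of $n$ copies of $\xi$, so their deficit is $\negl$ by \eqref{char}.
\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{main2}.

\section{Proofs of Corollaries \ref{allcok}, \ref{residue} and \ref{forms}}\label{cors}

\begin{proof}[Proof of Corollary \ref{allcok}]
The family of cokernels is a function of $[X]$. By Theorem \ref{main}, it suffices to show that it also determines $[X]$. We use the counting argument of Lov\'asz \cite{Lo}.

Let $R^n_X$ denote $R^n$ with $t_i$ acting as $X_i$. A finite $R\langle t_1,\dots,t_k\rangle$-module $E$ is finitely presented, so $\Hom(E,R^n_X)$ is the kernel of some $Q(X)$. Its order is determined by that of $\cok(Q(X))$. This order is also the sum, over the submodules $E'\subset E$, of the number of injections $E/E'\to R^n_X$. By induction on $|E|$, the family determines the number of injections $E\to R^n_X$.

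If $X'$ has the same family as $X$, then taking $E=R^n_{X'}$ gives an injection $R^n_{X'}\to R^n_X$. It is an isomorphism, since the two modules have the same order.
\end{proof}

\begin{proof}[Proof of Corollary \ref{residue}]
Apply Theorem \ref{main} with $a=1$ and $\xi=\xi_0+p\zeta$, where $\xi_0$ is an independent uniform digit. The orbit $[X]$ determines $A$. So the relative entropy in (3) is the average over $A$ of the conditional relative entropies. The first assertion follows from the inequalities of Markov and Pinsker.

If $p^{r-1}G=0$, then Nakayama's lemma shows that the event $\cok(P(A+pB))\simeq G$ depends only on the similarity class of $A+pB$ modulo $p^r$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{forms}]
For (1), suppose that $|\Sigma|^k>p^{k-1}$, and apply Theorem \ref{main} with $a=0$, $r=1$ and $\xi$ uniform on $\Sigma$. The classes containing a tuple with entries in $\Sigma$ have probability $1$ for $X$. They thus have probability $1-o(1)$ for $X^{\Ha}$.

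Otherwise $|\Sigma|^k<p^{k-1}$, because equality is impossible for $k\ge2$. These classes then contain at most $|\Sigma|^{kn^2}p^{n^2}=o(p^{kn^2})$ tuples.

For (2), let $\sigma<\sigma'<1-1/p$. Let $\xi$ be $0$ with probability $1-\sigma'$, and uniform in $\bF_p^\times$ otherwise. Condition (1) of Theorem \ref{main} holds, so almost every tuple is similar to one with a proportion $\sigma'+o(1)$ of nonzero entries.

If instead $\sigma'<\sigma$, then at most $p^{(k-1-c)n^2}$ tuples have a proportion at most $\sigma'$ of nonzero entries, for some $c>0$. Their classes contain $o(p^{kn^2})$ tuples in total.
\end{proof}

\end{document}
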